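\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage,parskip,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{leftmargin=*}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\In}{\mathit{In}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{An Optimal Multiple-Class Encoding Scheme\\ up to the Square-Root Threshold of Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\cC_n$ consist of the unlabeled graphs of a class $\cC$ with at most $n$ vertices. In 2023 Lu gave one linear-time encoding scheme that uses $(1+o(1))\log_2|\cC_n|$ bits simultaneously for all nontrivial quasi-monotone classes $\cC$ of bounded Hadwiger number. Lu asked whether the bound on the Hadwiger number and the quasi-monotonicity can be relaxed.

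We relax both, and we determine the exponent of expansion at which such schemes cease to exist. Our scheme $B^*$ uses $\log_2|\cC_n|+o(n)$ bits for every quasi-hereditary class whose depth-$r$ minors have average degree $2^{O(r^\alpha)}$ for some $\alpha<1/2$. This covers Lu's classes and all hereditary classes with strongly sublinear separators. $B^*$ knows nothing about $\cC$ or $\alpha$, encodes and decodes in deterministic linear time, and answers degree, adjacency, neighbor-listing, and bounded-distance shortest-path queries in $O(1)$ time per output. For $\alpha=1/2$, no single scheme comes within a constant factor of $\log_2|\cC_n|$ for all classes, whatever its running time.

We also prove that $\log_2|\cC_n|/n$ converges to a finite limit for each of our classes. This raises the exponent in Dvo\v{r}\'ak and Norine's theorem on small classes from $1/3$ to the best possible $1/2$.
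\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Single-class encoding schemes}
The study of succinct graph representations goes back to Jacobson~\cite{Jacobson}. An \emph{encoding scheme} turns a graph into a binary string from which the graph can be rebuilt up to isomorphism and, preferably, queried directly. Let $\cC_n$ consist of the isomorphism types in a class $\cC$ with at most $n$ vertices. Logarithms are binary. About $\log|\cC_n|$ bits are needed for some member of $\cC_n$. The class is \emph{nontrivial} if $\log|\cC_n|=\Omega(n)$. A scheme is \emph{$\cC$-optimal} if it encodes and decodes each $n$-vertex member of $\cC$ in deterministic linear time using at most $(1+o(1))\log|\cC_n|$ bits. This implies the criterion of~\cite{HeKL,Lu}, which is phrased through super-additive upper bounds on $\log|\cC_n|$.

\paragraph{Multiple-class encoding schemes}
A graph lies in many classes, and the best one to exploit may be hard to recognize. Lu~\cite{Lu} therefore calls a scheme \emph{$\cF$-optimal} for a family $\cF$ of classes if it is $\cC$-optimal for all $\cC\in\cF$ at once. The main result of~\cite{Lu} is an $\cF$-optimal scheme with constant-time queries for the family of \emph{slim} classes: those that are nontrivial and quasi-monotone and exclude a fixed clique minor. The first two open questions of~\cite{Lu} ask to go beyond excluded minors and beyond quasi-monotonicity. We answer both.

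\paragraph{Concepts for graphs}
Graphs are simple. They may be directed and may carry vertex and edge colors from a fixed finite palette. Except in queries and in \S\ref{sec:near}, notions such as adjacency, degree, and connectivity refer to the underlying undirected graph. For $U\subseteq V(G)$, let $N_G(U)$ consist of the vertices outside $U$ with a neighbor in $U$. As in~\cite{Lu}, $G(U)$ is the graph on $U\cup N_G(U)$ formed by the edges of $G$ with an end in $U$.

A vertex set has \emph{radius at most $r$} if the subgraph it induces has a rooted spanning tree of depth at most $r$. A \emph{depth-$r$ minor} of $G$ is obtained from a subgraph by contracting disjoint sets of radius at most $r$. Let $\nabla_r(G)$ be the largest ratio $|E(H)|/|V(H)|$ of a depth-$r$ minor $H$ of $G$.

\paragraph{Concepts for graph classes}
A class $\cC$ has \emph{exponent $\alpha$} if there is a constant $c$ with $\nabla_r(G)\le 2^{c(r+1)^\alpha}$ for all $r\ge0$ and $G\in\cC$. Its $n$-vertex members then have $O(n)$ edges. A class $\cC$ is \emph{quasi-hereditary} if there is a constant $c$ such that, for all $G\in\cC$ and $U\subseteq V(G)$, the graph $G(U)$ arises from a member of $\cC$ by deleting at most $c(|N_G(U)|+1)$ vertices and some edges with both ends in $N_G(U)$. We call $\cC$ \emph{lean} if it is quasi-hereditary and has some exponent $\alpha<1/2$.

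Every hereditary class, meaning one closed under induced subgraphs, is quasi-hereditary. Lu's quasi-monotonicity is the stronger requirement that deleting $O(|N_G(U)|)$ vertices suffices, with no deletion of edges. An excluded minor bounds all $\nabla_r$ by one constant, so all slim classes are lean.

A hereditary class is \emph{separable} if its $n$-vertex members have balanced separators of size $O(n^{1-\delta})$ for some $\delta>0$. Dvo\v{r}\'ak and Norin~\cite{DN16} proved that $\nabla_r$ is bounded by a polynomial in $r$ on each such class. Hence all separable classes are lean. Examples are the subgraphs of $d$-dimensional grids and of $k$-nearest-neighbor graphs in $\mathbb{R}^d$, for fixed $d$ and $k$~\cite{MTTV}. Three-dimensional grids already have unbounded Hadwiger number.

\paragraph{Our optimal multiple-class encoding scheme}
Queries name vertices by labels in $\{1,\dots,n\}$ chosen by the encoder. Asymptotic notation may depend on the class, but the algorithms do not.

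\begin{theorem}\label{thm:main}
Fix an integer $t\ge1$. There is a deterministic encoding scheme $B^*$ such that the following hold for every lean class $\cC$ and every $n$-vertex graph $G\in\cC$.
\begin{enumerate}
\item Encoding and decoding take $O(n)$ time.
\item The encoded string has at most $\log|\cC_n|+o(n)$ bits.
\item The string supports, in $O(1)$ time, reporting the color, degree, in-degree, and out-degree of a vertex; testing for an edge and reporting its color; and reporting a shortest $uv$-path if one of length at most $t$ exists. It also supports listing the neighbors, in-neighbors, or out-neighbors of a vertex in $O(1)$ time per output.
\end{enumerate}
In particular, $B^*$ is $\cF$-optimal for the family $\cF$ of all nontrivial lean classes.
\end{theorem}

\begin{theorem}\label{thm:growth}
Every nonempty lean class $\cC$ has a constant $\mu\ge0$ with $\log|\cC_n|=\mu n+o(n)$.
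\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\gamma,M>0$. For every encoding scheme that accepts all undirected graphs of maximum degree at most three, there is a subgraph-closed class $\cC$ of such graphs with $\nabla_r=O(2^{\gamma\sqrt r})$ and $\log|\cC_n|=\Theta(n)$ such that, for infinitely many $n$, some $n$-vertex member of $\cC$ receives at least $M\log|\cC_n|$ bits.
\end{theorem}

Thus the family of nontrivial quasi-hereditary classes of exponent $\alpha$ has an optimal scheme if and only if $\alpha<1/2$. We do not settle the finer case $\nabla_r=2^{o(\sqrt r)}$. We also do not treat Lu's optional storage of a surface embedding.

\paragraph{Comparing with previous work}
Figure~\ref{fig:compare} lists the closest results. For separable classes, Blandford, Blelloch, and Kash~\cite{BBK} obtained $O(n)$ bits. Blelloch and Farzan~\cite{BF} obtained the optimal leading term for one subgraph-closed separable class at a time, and Kammer and Meintrup~\cite{KM} gave a space-efficient construction in the minor-free case. Meintrup~\cite{Meintrup} recently added breadth-first search to this encoding; there too the construction time for a separable class depends on the class. The linear-time separator algorithms of~\cite{RW,BKLLM,LS} assume an excluded minor or induced minor. We know of no earlier linear-time optimal encoding that covers every separable class, even one class at a time.

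\begin{figure}[t]
\centering\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
classes & optimal & one scheme & deterministic & shortest & reference\\
 & size & for all & $O(n)$ time & paths & \\ \hline
separable & -- & -- & -- & -- & \cite{BBK}\\
separable & yes & -- & -- & -- & \cite{BF,Meintrup}\\
slim & yes & yes & yes & yes & \cite{Lu}\\
lean (contains all of the above) & yes & yes & yes & yes & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Encodings with constant-time degree, adjacency, and neighbor queries. A dash means that the property is not established there.}
\label{fig:compare}
\end{figure}

Dvo\v{r}\'ak and Norine~\cite{DN10} proved that a class of exponent below $1/3$ is \emph{small}, that is, has at most $n!\,2^{O(n)}$ labeled $n$-vertex members. They also proved that the graphs with $\nabla_r\le6\cdot3^{\sqrt{r\log(r+e)}}$ do not form a small class. Theorem~\ref{thm:growth}, applied to the hereditary closure, closes this gap in the exponent. It also gives an unlabeled analogue of the growth constant that Bernardi, Noy, and Welsh~\cite{BNW} conjectured for minor-closed classes.

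\paragraph{Technical overview}
Like earlier schemes, $B^*$ cuts the graph into tiny pieces and stores each as an index into a table. Like Lu's, the table lists only the pieces that occur. The difficulty is to store the connections between pieces in $o(n)$ bits. Contractions may make our graphs dense, and we have no linear-time separator algorithm for them.

We therefore separate the graph only at the smallest scale. At each larger scale $k$, ball growing~\cite{Awerbuch} deletes a fraction $\eps\approx1/\log^{1+o(1)}k$ of the graph and leaves clusters of radius about $\log^2k$. The large clusters may still be joined by many edges. But if $\alpha<1/2$, then $\nabla_{\log^2k}=k^{o(1)}$, so few \emph{pairs} of large clusters are adjacent. An edge is then described by a shared pointer for its pair and an $O(\log k)$-bit offset. Small clusters that hang on high-degree vertices are grouped by their high-degree neighbor of least degree.

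Several ingredients are adapted from earlier work. Lemma~\ref{lem:touch} is a variant of a lemma of Har-Peled and Quanrud~\cite{HQ}. The connectors in Lemma~\ref{lem:split} are inspired by Plotkin, Rao, and Smith~\cite{PRS}, and Lemma~\ref{lem:leader} uses an argument of Chiba and Nishizeki~\cite{CN}. Contracting before separating is an idea of~\cite{Frederickson,RW}. Our shortcuts follow~\cite{KK,NO}, and combining local with global shortcuts follows~\cite{Lu}. The lower bound uses subdivided graphs as in~\cite{DN10} and closures of hard instances as in~\cite{HH,BDSZZ}.

\paragraph{Computation model and road-map}
We use the unit-cost RAM with $\Theta(\log n)$-bit words, and graphs are given by adjacency lists. Section~\ref{sec:enc} presents the encoding and decoding algorithms and proves Theorem~\ref{thm:growth}. Section~\ref{sec:query} presents the queries. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:end} concludes.

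\section{The encoding and decoding algorithms}\label{sec:enc}

Section~\ref{sec:tools} collects four tools. Section~\ref{sec:layout} computes a labeling, and \S\ref{sec:pairs} stores sparse sets of edges under it. Section~\ref{sec:scheme} assembles the scheme using Theorem~\ref{thm:growth}, which is proved in \S\ref{sec:growth}.

\subsection{Clusters and leaders}\label{sec:tools}

Let $\psi_G(r)=1+8(r+1)\nabla_r(G)$. The \emph{touch graph} of vertex sets $S_1,\dots,S_p$ of $G$ joins two indices if their sets intersect or are adjacent.

\begin{lemma}\label{lem:touch}
If each $S_x$ has radius at most $r$ and each vertex lies in at most $c$ of the sets, then the touch graph has at most $c\,\psi_G(r)\,p$ edges. Hence, for fixed $c$ and $r$, such touch graphs over a class of exponent $\alpha>0$ form a class of exponent $\alpha$.
\end{lemma}

\begin{proof}
Fix a rooted spanning tree of depth at most $r$ for each set. At most $cp$ edges join sets with the same root. For each of the $m$ other edges $xy$, choose paths $P_x$ and $P_y$ from the two roots in the two trees that intersect or are adjacent and have least total size. By minimality they are disjoint and adjacent.

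Keep each index independently with probability $q=1/(4c(r+1))$. The edge $xy$ \emph{survives} if $x$ and $y$ are kept and no other kept set meets $P_x\cup P_y$. This has probability at least $q^2/2$. For each kept $x$, take the union of the paths $P_x$ of the surviving edges at $x$. These unions are disjoint, since paths of $x$ and $y$ that meet would both have to belong to the edge $xy$. So the surviving edges form a depth-$r$ minor on kept indices. Taking expectations gives $mq^2/2\le\nabla_r(G)\,qp$, which is the claimed bound.

Finally, a depth-$\rho$ minor of the touch graph is a subgraph of the touch graph of sets of radius at most $(2r+1)\rho+r$, with the same $c$.
\end{proof}

Weights are positive integers, and $w(\cdot)$ denotes total weight.

\begin{lemma}\label{lem:grow}
Let $H$ have degrees and vertex weights at most $D$, let $k\ge2$ be an integer, and let $0<\eps\le1$. In linear time one can find a set $X$ with $w(X)\le\eps w(H)$ and a partition of $H-X$ into clusters of radius at most $7\eps^{-1}\log k$. Each cluster is either \emph{small}, that is, a component of $H-X$ of weight less than $k$, or \emph{large}, that is, of weight in $[k,2kD]$.
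\end{lemma}

\begin{proof}
While an unprocessed vertex remains, let $B_0$ consist of one, and let $B_{j+1}$ consist of $B_j$ and its unprocessed neighbors. Stop at the first $j$ with $w(B_j)\ge k$ or $w(B_{j+1})\le(1+\eps)w(B_j)$. If $w(B_j)\ge k$, make $B_j$ a \emph{core}. Otherwise make it a \emph{light ball} and put $B_{j+1}\setminus B_j$ into $X$. The vertices so assigned are processed. We have $w(X)\le\eps w(H)$ and $j\le\rho=1+\eps^{-1}\log k$.

No two light balls are adjacent. Those adjacent to no core are the small clusters. Attach every other light ball to one adjacent core. Each enlarged core has a spanning tree of depth at most $3\rho+1\le7\eps^{-1}\log k$. Scan this tree bottom-up and cut off a subtree whenever its remaining weight reaches $k$. That weight is at most $D+D(k-1)=kD$. Merge a light remainder at the root with an adjacent part. The parts are the large clusters.
\end{proof}

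The next procedure is slower, but leaves only small components.

\begin{lemma}\label{lem:split}
Let $H$ have degrees and vertex weights at most $k\ge2$, let $0<\eps\le1$, and let $R=42\eps^{-1}\log k$. In $O(k^6|V(H)|)$ time one can find a set $X$ such that each component of $H-X$ has radius at most $R$ and weight less than $2k^5$. If $4\psi_H(R)\le k$ and $R+1\le\eps k$, then $w(X)\le3\eps w(H)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:grow} with $(k^3,\eps)$ and delete the resulting set. There are $p\le w(H)/k^3$ large clusters, each of weight at most $2k^4$. From each vertex $v$ still present, in turn, run a breadth-first search of depth $R$ in the current graph. If the search meets $k$ large clusters, stop it at once and delete a \emph{connector}: the union of the search paths from $v$ to these clusters. Each search takes $O(k^6)$ time.

Afterwards every ball of radius $R$ has weight less than $2k^5$. Apply Lemma~\ref{lem:grow} to the remaining graph with $(k^6,\eps)$. A large cluster would lie in such a ball, so all clusters are small. Let $X$ consist of all deleted vertices.

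Suppose that there are $p'$ connectors. They are disjoint and each meets $k$ of the first large clusters. Lemma~\ref{lem:touch} with $c=2$ gives $kp'\le2\psi_H(R)(p+p')\le k(p+p')/2$, so $p'\le p$. The connectors thus weigh at most $k^2(R+1)p\le\eps w(H)$.
\end{proof}

Order $V(G)$ by increasing degree, with ties broken in a fixed way. The \emph{leader} of a set $C$ with respect to a set $Z$ disjoint from $C$ is the first vertex of $N_G(C)\cap Z$, if there is one.

\begin{lemma}\label{lem:leader}
Consider disjoint sets $C$ outside $Z$ that have leaders. Suppose that each $C$ together with its leader has a spanning tree of depth at most $r$ rooted at the leader. Let $\Lambda(z)$ be the union of $N_G(C)\cap Z$ over the sets $C$ led by $z$.
\begin{enumerate}[label=(\alph*)]
\item $\sum_z|\Lambda(z)|\le\psi_G(r)|Z|$.
\item Suppose that each $C$ has at most $\sigma$ vertices. Form disjoint groups $B$, each a union of sets with a common leader and each with at least $k\sigma$ vertices. Then $\sum_B|N_G(B)\cap Z|\le2\psi_G(r)|E(G)|/k$.
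\end{enumerate}
\end{lemma}

\begin{proof}
Contracting each set into its leader shows that the pairs $zz'$ with $z'\in\Lambda(z)\setminus\{z\}$ are the edges of a depth-$r$ minor on $Z$. Each edge arises once, from its earlier end. This gives (a).

Orient this minor with out-degrees at most $2\nabla_r(G)$, by repeatedly removing a vertex of least degree. Since $\deg(z)\le\deg(z')$, we may charge $\deg(z)$ to the tail of $zz'$. Thus
\[
\sum_z\deg(z)|\Lambda(z)|\le(1+2\nabla_r(G))\sum_z\deg(z)\le2\psi_G(r)|E(G)|.
\]
A vertex $z$ leads at most $\deg(z)$ sets and hence at most $\deg(z)/k$ groups. This gives (b).
\end{proof}

\subsection{Layout}\label{sec:layout}

Let $G$ be an $n$-vertex graph from a class of exponent $\alpha\in(0,1/2)$. Give each vertex the weight $1+\deg(v)$, so that $w(G)=O(n)$. Suppressing roundings, let
\begin{gather*}
\lambda=\log\log n,\qquad \eta=1/\log\log\lambda,\qquad \kappa_0=\lambda^{\eta},\qquad \kappa_{i+1}=\kappa_i^{1+\eta},\\
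k_i=2^{\kappa_i},\qquad \eps_i=\kappa_i^{-1-2\eta},\qquad R_i=\kappa_i^{2+4\eta}.
\end{gather*}
Let $h$ be least with $\kappa_{h+1}\ge\log n$. These parameters depend only on $n$. We have
\begin{equation}\label{eq:par}
h=o(\log^2\lambda),\qquad \kappa_0^\eta=(\log\lambda)^{\omega(1)},\qquad \lambda^{\omega(1)}=k_0=(\log n)^{o(1)},\qquad k_{i+1}=k_i^{\omega(1)}.
\end{equation}
Since $(2+4\eta)\alpha$ is eventually bounded away from $1$, we also have, uniformly in $i$,
\begin{equation}\label{eq:psi}
(h+1)\,\psi_G(O(R_i))=k_i^{o(1)}.
\end{equation}
For $0\le i\le h$, let $Z_i$ consist of the $O(n/k_i)$ vertices of degree more than $k_i$. Let $Z_{h+1}=\varnothing$.

A \emph{layout} consists of a labeling of $V(G)$ by $1,\dots,n$, sets $U_0\subseteq\dots\subseteq U_{h+1}=V(G)$, and, for each $0\le i\le h$, a partition of the labels into intervals called \emph{$i$-territories}. Each partition refines the next, and the following hold.
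\begin{enumerate}[label=\emph{L\arabic*:},ref=L\arabic*]
\item\label{L1} Only $O(\eps_in)$ edges have an end outside $U_i$.
\item\label{L2} Each $i$-territory has fewer than $2k_i^7$ vertices, and each vertex of $Z_i$ is an $i$-territory by itself.
\item\label{L3} Let $\pi_i$ be the number of $i$-territories plus the number of pairs of distinct $i$-territories joined by an edge of $G[U_i]$. Then $\pi_i\le n/\sqrt{k_i}$.
\item\label{L4} Each edge of $G[U_0]$ between distinct $0$-territories has an end in $Z_0$.
\end{enumerate}
The $0$-territories outside $Z_0$ are the \emph{pieces}. Permuting labels within a piece preserves all conditions. By Conditions~\ref{L1}, \ref{L3}, and~\ref{L4},
\begin{equation}\label{eq:boundary}
\sum_{\text{pieces }B}|N_G(B)|=O(\eps_0n).
\end{equation}

\begin{lemma}\label{lem:layout}
A layout can be computed in $O(n)$ time.
\end{lemma}

The four phases below and their analysis prove Lemma~\ref{lem:layout}.

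\paragraph{Phase 1: atoms}
This phase shrinks the graph so that $h$ passes over it are affordable. Let $k_*=2^{\log^2\lambda}$, $\eps_*=\log^{-2}\lambda$, and $R_*=7\log^4\lambda$. Then $k_*=k_0^{o(1)}$ and $\psi_G(O(R_*))=k_*^{o(1)}$. Let $Z_*$ consist of the vertices of degree more than $k_*$. Apply Lemma~\ref{lem:grow} to $G-Z_*$ with $(k_*,\eps_*)$, obtaining a set $X_*$ and clusters.

Take the small clusters that are components of $G-Z_*$ and classify them by their leaders with respect to $Z_*$. Those without a leader form one class. Pack each class into \emph{bundles} of weight less than $2k_*$, all but one of weight at least $k_*$. The \emph{atoms} are the bundles, the other clusters, and the single vertices of $X_*\cup Z_*$. An atom outside $Z_*$ is \emph{low} and has weight at most $4k_*^2$. Every small cluster outside the bundles is adjacent to $X_*$, so there are $O(\eps_*n)$ atoms.

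Apply Lemma~\ref{lem:leader} to the low atoms that have leaders in $Z_*$. Record as \emph{links}
\begin{itemize}
\item the adjacent pairs of low atoms and the adjacent pairs in $Z_*$,
\item each low atom with its leader, and
\item the pairs $(z,z')$ with $z'\in\Lambda(z)$.
\end{itemize}
Two adjacent low atoms are both large clusters unless one of them is a vertex of $X_*$. By Lemmas~\ref{lem:touch} and~\ref{lem:leader}(a), there are $O(\eps_*n)$ links. Radix sorting finds them in $O(n)$ time.

\paragraph{Phase 2: levels $h,\dots,1$}
For $i=h,\dots,1$, partition $U_{i+1}\setminus Z_i$ into \emph{nodes} of two kinds:
\begin{itemize}
\item a low atom whose leader is absent or lies in $Z_i$, and
\item a vertex of $Z_*\setminus Z_i$ together with all low atoms that it leads.
\end{itemize}
We will delete only whole nodes. This keeps the partition well defined, because a leader outside $Z_i$ shared a node with its atoms at all earlier levels, and a leader in $Z_i$ is not deleted at level $i$ or later.

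Each node has weight at most $k_i^2$. It has radius $O(R_*)$ unless it is a bundle of the first kind. Such a bundle has all its neighbors in $Z_i$, since its leader has the least degree among them.

Let $H_i$ be the weighted graph obtained from $G[U_{i+1}\setminus Z_i]$ by identifying each node to a vertex. If a low atom is adjacent to a vertex of $Z_*\setminus Z_i$, then its leader is outside $Z_i$, so the atom lies in its leader's node. Hence the links determine $H_i$. Apply Lemma~\ref{lem:grow} to $H_i$ with $(k_i,\eps_i)$, and obtain $U_i$ from $U_{i+1}$ by removing the deleted nodes.

View the resulting small and large clusters as vertex sets of $G$. They partition $U_i\setminus Z_i$ and have weight at most $2k_i^3$. Each has radius $O(R_*\kappa_i/\eps_i)\le R_i$, except for small clusters that are single bundles. The links also give the leader of each small cluster with respect to $Z_i\cap U_i$: for a node of the first kind only its atom's leader matters, and for a node of the second kind all its neighbors in $Z_*$ are recorded. Each level takes $O(\eps_*n)$ time, and $h\eps_*=o(1)$.

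\paragraph{Phase 3: level $0$}
Let $K=\log^{1/5}n$ and $k=K^{1/12}$. Apply Lemma~\ref{lem:grow} to $G[U_1\setminus Z_0]$ with $(K,\eps_0)$ and delete the resulting set. The large clusters have radius $\lambda^{1+o(1)}$ and weight between $K$ and $2K(k_0+1)$. Contract them to obtain a graph $H$ on $O(n/K)$ vertices. A minor of $H$ of depth $\lambda^{1+o(1)}$ is a minor of $G$ of depth $\lambda^{2+o(1)}$. Since $\alpha<1/2$ and $\log k=\Theta(\lambda)$, we get $\psi_H(\lambda^{1+o(1)})=k^{o(1)}$.

Delete the vertices of $H$ of degree more than $k$. Their clusters weigh $n/k^{1-o(1)}=o(\eps_0n)$ in total. Give each remaining vertex, for a cluster $C$, the weight $\lfloor w(C)/K\rfloor\le k$, and apply Lemma~\ref{lem:split} with $(k,\eps_0)$. This takes $O(k^6n/K)=o(n)$ time and deletes clusters of total weight $O(\eps_0n)$. Every component of what remains of $G[U_1\setminus Z_0]$ now has at most $4k^5K<\log^{1/3}n$ vertices.

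Finally, apply Lemma~\ref{lem:split} with $(k_0+1,\eps_0)$ to each of these components. Its hypotheses hold by~\eqref{eq:psi}. Only $n^{o(1)}$ weighted graphs of this size exist, so all outcomes can be tabulated and the step takes $O(n)$ time.

Let $U_0$ be $U_1$ without the vertices deleted in this phase, which weigh $O(\eps_0n)$. The components of $G[U_0\setminus Z_0]$ are the small clusters of level $0$. They have radius at most $R_0$ and at most $k_0^6$ vertices. Their leaders are taken with respect to $Z_0\cap U_0$. Level $0$ has no large clusters.

\paragraph{Phase 4: blocks and labels}
Complete the clusters of each level $i$ to a partition of $V(G)$ as follows. Each vertex of $Z_i$ is a \emph{heavy} cluster. The rest of $V(G)\setminus U_i$ is split into \emph{dead} clusters, which are atoms if $i\ge1$ and single vertices if $i=0$. Dead clusters are given no leader. Level $h+1$ has the single cluster $V(G)$.

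The \emph{anchor} of a level-$i$ cluster is its leader if the cluster is small and has a leader outside $Z_{i+1}$. Otherwise it is an arbitrary vertex of the cluster. The \emph{parent} of the cluster is the level-$(i+1)$ cluster containing its anchor.

We now form \emph{blocks} from the top level down. The cluster of level $h+1$, each heavy cluster, and each large cluster is a block by itself. Classify the small and dead clusters of level $i$ by the block of their parent and by their leader, if any. Pack each class into blocks of fewer than $2k_i^7$ vertices. All but at most one block of each class are \emph{full}, meaning that they have at least $k_i^7$ vertices.

The blocks form a tree. The \emph{territory} of a cluster or block consists of the vertices whose level-$0$ cluster descends from it. Label the vertices in a depth-first order of the block tree. The territories of level-$i$ blocks are then intervals, and they are our $i$-territories. With radix sorting the phase takes $O(n+h\eps_*n)=O(n)$ time.

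\paragraph{Analysis}
Condition~\ref{L1} holds because level $j$ deletes weight $O(\eps_jn)$ and $\eps_{j+1}\le\eps_j/2$. Condition~\ref{L4} holds because the small clusters of level $0$ are the components of $G[U_0\setminus Z_0]$.

We claim that a level-$i$ cluster $C$ that is not large equals its territory. This is clear for $i=0$. For $i\ge1$, the set $C$ is a union of atoms, and each component of $G[U_i\setminus Z_i]$ lies inside or outside $C$. A cluster of a lower level, together with its anchor, lies in one atom or in one such component. So passing from a vertex to its level-$0$ cluster and on to successive parents never enters or leaves $C$. This proves the claim.

A vertex $v$ anchors at most $1+\deg(v)$ clusters of one level. Hence a large cluster has at most $2k_i^3$ children. By induction its territory has at most $2k_i^3\cdot2k_{i-1}^7<2k_i^7$ vertices. With the claim, this gives Condition~\ref{L2}.

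It remains to bound $\pi_i$. Put $\pi_{h+1}=1$. There are $O(n/k_i)$ heavy, large, and full blocks. Among the other blocks, at most one has a given leader $z\notin Z_{i+1}$, since the anchor $z$ fixes the parent. Call the rest \emph{stray}. A stray block without a leader is determined by its parent block. A stray block with leader $z\in Z_{i+1}$ is determined by its parent block and $z$, whose territories are joined by an edge of $G[U_{i+1}]$. So at most $\pi_{i+1}$ blocks are stray. The joined pairs are of two types.
\begin{itemize}
\item \emph{Both blocks are large or heavy.} For a large cluster $C$, let $S_C$ be the union of $C$ and all clusters descending from it. It contains the territory of $C$. A level-$j$ cluster either lies inside its parent or forms with its anchor a set of radius $O(R_j)$. Thus $S_C$ has radius $O(R_0+\dots+R_i)=O(R_i)$. Each vertex lies in one cluster per level, and hence in at most $h+1$ sets $S_C$. Lemma~\ref{lem:touch} for these sets and the heavy vertices, with~\eqref{eq:psi}, gives $n/k_i^{1-o(1)}$ pairs.

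\item \emph{One block consists of small and dead clusters.} By the claim, the other block is a vertex of $Z_i\cap U_i$, and the first block has a leader. Full blocks give $n/k_i^{1-o(1)}$ pairs by Lemma~\ref{lem:leader}(b) with $\sigma=k_i^6$. The other non-stray blocks give $n/k_i^{1-o(1)}$ pairs by Lemma~\ref{lem:leader}(a). A stray block gives at most $2k_i^8$ pairs, and none if $i=h$.
\end{itemize}
Therefore $\pi_h\le n/k_h^{1-o(1)}+1$, and $\pi_i\le n/k_i^{1-o(1)}+3k_i^8\pi_{i+1}$ for $i<h$. Since $k_h\le n$ and $k_{i+1}=k_i^{\omega(1)}$, downward induction gives Condition~\ref{L3}. \qed

\subsection{Storing a sparse set of edges}\label{sec:pairs}

Any polynomial-time function of at most $\frac12\log n$ bits can be tabulated in $o(n)$ time and bits. In particular, by storing a count for every $\frac12\log n$ positions, an $N$-bit vector supports rank queries in $O(1)$ time using $O(N+\log n)$ bits and a shared table. The next lemma is also a standard two-level directory.

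\begin{lemma}\label{lem:sums}
The prefix sums of $N\le n$ nonnegative integers of total $O(n)$ can be stored in $O(N\lambda+n/\log n)$ bits with $O(1)$ access time. The $0$-territory containing a given label, and its first label, can be found in $O(1)$ time from $o(n)$ bits. Both constructions take $O(n)$ time.
\end{lemma}

\begin{proof}
Cut the sequence into runs of $\log n$ integers, and store for each run the sum preceding it and a pointer to its data. A run of total at most $\log^3n$ stores relative sums of $O(\lambda)$ bits. The $O(n/\log^3n)$ other runs store absolute sums.

For the second statement, store prefix sums of the territory sizes. Cut the labels into chunks of length $\lambda^2$. Store prefix sums of the number of territories starting in each chunk, and prefix sums of the indicator that this number is positive. For each chunk where it is positive, store a bitmap of the starting points. By Condition~\ref{L3} this takes $O(n/\lambda+\lambda^2n/\sqrt{k_0})=o(n)$ bits.
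\end{proof}

\begin{lemma}\label{lem:pairs}
Given a layout, let $P$ be a lexicographically sorted set of $O(\eps_0n)$ ordered pairs $(x,y)$ of adjacent vertices, each with a tag of $O(\kappa_0)$ bits. Call $x$ the source and $y$ the target. In $O(n)$ time one can compute an $o(n)$-bit string that gives in $O(1)$ time
\begin{enumerate}[label=(\alph*)]
\item the target and tag of the $j$-th pair,
\item the range of positions of the pairs with a given source, and
\item the position of a pair with a given tag and with its source in a given piece, if there is one.
\end{enumerate}
\end{lemma}

\begin{proof}
Store prefix sums of the number of pairs per $0$-territory. For each pair, store its tag and the offset of its source within its $0$-territory. This takes $o(n)$ bits, since $\eps_0\kappa_0=o(1)$. The entries of one piece occupy $O(k_0^8\kappa_0)=o(\log n)$ consecutive bits, so tables answer (b) and (c). Only the targets remain to be stored.

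\emph{Reduction at level $i$.} Let $Q$ be a sorted set of pairs from $G[U_i]$, where $1\le i\le h$. Let $s$ be a power of two in $[2k_i^8,4k_i^8]$. Cut $Q$ into \emph{windows} of $s$ consecutive pairs, and cut the labels into \emph{cells} of $s$ consecutive labels. A pair is \emph{fresh} if no earlier pair in its window has its target in the same cell.

Consider the pairs from an $i$-territory $A$ to an $i$-territory $A'$. Their targets lie in at most two cells. They also lie in at most two windows. Indeed, if $A$ is outside $Z_i$, then all pairs with source in $A$ are consecutive and number at most $s$. If $A$ is a vertex of $Z_i$, then the pairs from $A$ to the interval $A'$ are consecutive and number at most $s$. So at most $8\pi_i\le8n/\sqrt{k_i}$ pairs are fresh.

For each pair, store the offset of its target within its cell and the position in the window of the fresh pair with that cell. Mark the fresh pairs in a bit vector with rank support. These $O(|Q|\kappa_i+\log n)$ bits reduce, in $O(1)$ time, finding a target in $Q$ to finding a target in the sorted set of fresh pairs. An array indexed by cells yields the reduction in $O(|Q|+n/s)$ time.

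\emph{Using the reduction.} The \emph{level} of a pair is the least $i\ge1$ with both vertices in $U_i$. Let $P_i$ consist of the pairs of level $i$. Then $|P_i|=O(\eps_{i-1}n)$, by hypothesis for $i=1$ and by Condition~\ref{L1} otherwise. Store the level of each pair and, for each level, a bit vector with rank support that marks $P_i$ in $P$. This takes $O(h\eps_0n)=o(n)$ bits and time.

Let $i^*$ be least with $\kappa_{i^*}\ge6\lambda$, so that $\kappa_{i^*}=O(\lambda^2)$. Store the targets of $P_{h+1}$ explicitly. For $i\le h$, reduce $P_i$ at level $i$. If $i<i^*$, reduce the fresh pairs once more at level $i^*$, which is possible because $U_i\subseteq U_{i^*}$. In either case $O(n/\log^3n)$ fresh pairs remain, and we store their targets explicitly. Since $\eps_{i-1}\kappa_i=\kappa_{i-1}^{-\eta}$ and $\log n\le\kappa_{h+1}$, the total number of bits is
\[
O(h)\cdot\left(\frac{n}{\kappa_0^{\eta}}+\frac{n\lambda^2}{\sqrt{k_0}}+\frac{n}{\log^2n}\right)=o(n)
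\]
by~\eqref{eq:par}. A query passes through at most two reductions.
\end{proof}

\subsection{The encoded string and its decoding}\label{sec:scheme}

Let $G$ belong to a lean class $\cC$. Let $G^+$ be a supergraph of $G$ on the same vertices that ranges over a class of exponent below $1/2$. For now $G^+=G$ would do; \S\ref{sec:near} makes the final choice. Compute a layout of $G^+$. From here on, $Z_0$, the pieces, and Lemma~\ref{lem:pairs} refer to this layout.

The \emph{type} of a piece $B$ is the isomorphism type of $G(B)$ with the set $B$ distinguished. The graph $G(B)$ has $O(k_0^8)=(\log n)^{o(1)}$ vertices, so a table of size $n^{o(1)}$ gives its type and a canonical order of its vertices. Relabel the vertices of $B$ in this order. The encoded string contains the following, preceded by a directory of its parts.
\begin{enumerate}
\item A code-book of $n^{o(1)}$ bits. For all $b$ and $q$, it lists the types of the pieces of $G$ with $|B|=b$ and $|N_G(B)|=q$.
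\item For each piece, its \emph{codeword}, which is the index of its type in that list, and the numbers $b$ and $q$. Lemma~\ref{lem:sums} locates the codewords and the $0$-territories.
\item For each piece $B$ and each $y\in N_G(B)$, one pair $(x,y)$ with $x\in B$ adjacent to $y$, tagged with the canonical position of $y$ in $G(B)$.
\item The colors of the vertices in $Z_0$, and the adjacent pairs of $G[Z_0]$ tagged with the directions and colors of their edges.
\end{enumerate}
The pairs are stored by Lemma~\ref{lem:pairs}, which applies by~\eqref{eq:boundary} and $|E(G[Z_0])|=O(|Z_0|)$. Everything is computed in $O(n)$ time, and everything except the codewords takes $o(n)$ bits.

Item~3 translates each canonical position in $G(B)$ into a label in $O(1)$ time. Every edge of $G$ lies in $G[Z_0]$ or in some $G(B)$. Hence $G$ is decoded in $O(n)$ time.

\paragraph{Encoding size}
Let $c$ be the constant of quasi-heredity and let $m=b+q+c(q+1)$. A type in the list for $(b,q)$ is specified by a member of $\cC_m$, the deleted vertices, and the $q$ vertices outside the piece. So the list has at most $|\cC_m|(m+1)^{q+c(q+1)}$ entries, where $\log m=O(\kappa_0)$.

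Fix $\delta>0$. Theorem~\ref{thm:growth} gives $\log|\cC_m|\le(\mu+\delta)m+O_\delta(1)$ for all $m$. A codeword therefore has at most $(\mu+\delta)b+O_\delta((q+1)\kappa_0)$ bits. By~\eqref{eq:boundary} and Condition~\ref{L3}, all codewords together have at most
\[
(\mu+\delta)n+O_\delta\bigl(\eps_0\kappa_0n+\kappa_0n/\sqrt{k_0}\bigr)=(\mu+\delta)n+o(n)
\]
bits. As $\delta$ is arbitrary, the string has at most $\mu n+o(n)=\log|\cC_n|+o(n)$ bits.

The class and its exponent entered only the analysis. The encoder records all field widths in the directory. If the parameters are undefined, or some field or table key is too long, it outputs an adjacency matrix instead. In a lean class this happens for only finitely many $n$.

\subsection{Proving Theorem~\ref{thm:growth}}\label{sec:growth}

Let $a(n)=\log|\cC_n|$, let $c$ be the constant of quasi-heredity, and choose $\beta>0$ with $(2+\beta)\alpha<1$. Let $m$ be large, $k=\lfloor m^{1/8}\rfloor$, and $\eps=\log^{-1-\beta}m$. Take $n\in[m^2,m^4]$ and $G\in\cC_n$, again with weights $1+\deg(v)$.

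Let $Z$ consist of the $O(n/k)$ vertices of weight more than $k$. Apply Lemma~\ref{lem:split} to $G-Z$ with $(k,\eps)$. Its hypotheses hold because $R=O(\log^{2+\beta}m)$ and so $\psi_G(2R+1)=k^{o(1)}$. Classify the remaining components by their leaders in $Z$, if any. Pack each class into groups of fewer than $4k^6$ vertices, all but one having at least $2k^6$. Let each deleted vertex be a group too. By Lemma~\ref{lem:leader}, the groups $B$ satisfy $\sum_B|N_G(B)|=O(\eps n)$.

Give a group the size $|B|+(c+1)|N_G(B)|=O(k^7)$. Pack the groups greedily into bins of capacity $m-c$. At most $(1+O(\eps))n/m$ bins are used. For the union $U$ of a bin, $G(U)$ arises from a member of $\cC_m$ as in the definition of quasi-heredity.

Thus $G$ is specified by one member of $\cC_m$ per bin and by $O(\log n)$ further bits for each bin, each vertex deleted from those members, each vertex of each $N_G(U)$, and each vertex and edge of $G[Z]$. There are $O(\eps n)$ such items, and $\log n\le4\log m$. Hence
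\begin{equation}\label{eq:step}
\frac{a(n)}n\le\bigl(1+O(\log^{-\beta}m)\bigr)\frac{a(m)}m+O(\log^{-\beta}m).
\end{equation}
Every $n\ge m^2$ is reached from $m$ by repeated squaring and one final step of this kind. The errors along the way decrease geometrically, so~\eqref{eq:step} holds for all $n\ge m^2$. Fixing $m$ shows that $\limsup a(n)/n$ is finite. Letting $m$ run through a sequence attaining $\liminf a(m)/m$ shows that the limit exists. \qed

\section{The query algorithms}\label{sec:query}

Section~\ref{sec:degree} handles queries about one vertex, and \S\ref{sec:near} those about two. Each adds $o(n)$ bits and $O(n)$ encoding time. Since the type of a piece is available in $O(1)$ time, any fixed question about $G(B)$ can be answered from a table.

\subsection{Degree, color, and neighbors}\label{sec:degree}

All edges at a vertex $u$ of a piece $B$ lie in $G(B)$. A table gives the color and degrees of $u$ and the canonical position of its $j$-th neighbor, in-neighbor, or out-neighbor. Item~3 of the string turns that position into a label.

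The degrees of the vertices of $Z_0$ are stored by Lemma~\ref{lem:sums}. To list the neighbors of $z\in Z_0$, store by Lemma~\ref{lem:pairs} a pair $(z,x)$ for each neighbor $x\in Z_0$. For each piece $B$ containing a neighbor of $z$, store one pair $(z,x)$ with such a neighbor $x\in B$, tagged with the canonical position of $z$ in $G(B)$. By~\eqref{eq:boundary} there are $O(\eps_0n)$ pairs. The query scans the pairs with source $z$ and lists the neighbors inside each piece from a table. Every pair yields an output, so the delay is $O(1)$. Two more such sets of pairs serve in-neighbors and out-neighbors.

\subsection{Adjacency and bounded-distance shortest path}\label{sec:near}

Here walks respect the directions of edges, and an undirected edge counts as two opposite edges. Adjacency is the special case of paths of length one. A \emph{hub system} for $G$ assigns to each vertex $u$ a list $\Out(u)$ of walks starting at $u$ and a list $\In(u)$ of walks ending at $u$. All these walks have length at most $t$, and each list includes the trivial walk. Whenever the distance from $u$ to $v$ is at most $t$, some walk of $\Out(u)$ followed by some walk of $\In(v)$ must be a shortest $uv$-path.

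\begin{lemma}\label{lem:hubs}
One algorithm computes a hub system for every graph $G$. On a class of exponent $\alpha>0$, it runs in $O(n)$ time and each list has $O(1)$ walks. Moreover, the graphs $G^+$ obtained by joining each $u$ to all other vertices on its walks form a class of exponent $\alpha$.
\end{lemma}

\begin{proof}
In round $j=1,\dots,t$ we create walks of length $j$ called \emph{shortcuts}, each \emph{owned} by one of its two distinct ends. The shortcuts of round $1$ are the edges. In round $j>1$, whenever a vertex $x$ owns a shortcut from $u$ to $x$ and one from $x$ to $v\ne u$, of total length $j$, their concatenation is a candidate with \emph{middle} $x$. Keep one candidate for each ordered pair $(u,v)$. In each round, assign ownership by repeatedly removing a vertex of least degree from the graph of new shortcuts and giving it its remaining new shortcuts.

Let $\Out(u)$ consist of the concatenations from $u$, of length at most $t$, of shortcuts owned by their tails. Define $\In(v)$ likewise with shortcuts owned by their heads. Among all ways to write some shortest $uv$-path as a concatenation of shortcuts, take one with the fewest. No vertex owns both the shortcut before it and the one after it, since one shortcut of the same length could replace them. So the tail-owned shortcuts precede the head-owned ones, and we have a hub system.

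Let $G_j$ join the ends of the shortcuts of the first $j$ rounds. Suppose that $G_{j-1}$ ranges over a class of exponent $\alpha$ and that each vertex owns $O(1)$ shortcuts so far. Let $S_u$ consist of $u$ and the owners of shortcuts whose other end is $u$. These sets have radius at most $1$ in $G_{j-1}$, and each vertex lies in $O(1)$ of them. Their touch graph contains $G_j$. By Lemma~\ref{lem:touch}, $G_j$ has exponent $\alpha$, so each vertex gains $O(1)$ shortcuts. With radix sorting, a round takes $O(n)$ time.

Finally, let each vertex point to the other end and to the middle of each shortcut that it owns. These $O(1)$ pointers per vertex are edges of $G_t$. Every vertex on a walk in the lists of $u$ is reached from $u$ by at most $2t$ pointers. Hence $G^+$ lies in the touch graph of the sets $\{u: u\text{ reaches }x\text{ by at most }2t\text{ pointers}\}$, one for each $x$. Lemma~\ref{lem:touch} applies once more.
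\end{proof}

Use this graph $G^+$ in \S\ref{sec:scheme}; it contains $G$. Call the lists for $G$ \emph{global}. For each piece $B$, the same algorithm run on the canonical form of $G(B)$ gives \emph{local} lists, which are tabulated. They have $O(1)$ walks because $G(B)$ is a subgraph of $G$. A vertex of a piece uses the local lists of that piece, and a vertex of $Z_0$ has only the trivial local walk.

\emph{Mark} the vertices of $Z_0$. For each piece $B$ and each $y\in N_G(B)$, also mark both ends of every walk in the lists of $y$ in $G(B)$. By~\eqref{eq:boundary}, $O(\eps_0n)$ vertices are marked. Store the global lists of each marked vertex $x$ by Lemma~\ref{lem:pairs}. For this, use one pair $(x,y)$ for each other vertex $y$ on its walks, with an $O(1)$-bit tag giving the positions of $y$ and the colors of the adjoining edges. These pairs are edges of $G^+$. For an unmarked vertex only the trivial global walk is used.

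For a query $(u,v)$, examine the following $O(1)$ candidates:
\begin{enumerate}[label=(\roman*)]
\item a local walk from $u$ to some $x$, a stored global walk from $x$, a stored global walk to some $x'$, and a local walk from $x'$ to $v$, provided that these fit together;
\item if $v$ lies in a piece $B'$, a local walk from $u$ to some $x\in B'$ followed by a tabulated shortest $xv$-path of $G(B')$ of length at most $t$.
\end{enumerate}
Report a shortest candidate if its length is at most $t$.

All candidates are walks of $G$. Suppose that a shortest $uv$-path $Q$ has length at most $t$. If $Q$ stays in one piece, then (ii) with $x=u$ succeeds. Otherwise we claim that some local walk from $u$ to a marked vertex $x$ begins a shortest $uv$-path. If $u\in Z_0$, take $x=u$. If $u$ lies in a piece $B$, let $y$ be the first vertex of $Q$ outside $B$. The part of $Q$ up to $y$ lies in $G(B)$. So the local lists of $u$ and of $y$ in $G(B)$ give a shortest $uy$-path, and their meeting vertex $x$ is marked.

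Now consider a shortest $xv$-path. If it stays in one piece, then (ii) succeeds. Otherwise the symmetric argument gives a marked $x'$ such that a local walk from $x'$ to $v$ ends a shortest $xv$-path. The global lists of $x$ and $x'$ give a shortest $xx'$-path, so (i) succeeds. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{The exponent one half}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix an integer $A\ge\gamma^{-2}$. There are $2^{(1/2-o(1))N\log N}$ unlabeled cubic graphs on an even number $N$ of vertices~\cite{Bollobas}. For each large $i$, take $N=2^i$ and replace every edge of these graphs by a path of length $L=Ai$. This gives at least $2^{Ni/3}$ non-isomorphic graphs with $n_i\le\frac32NL$ vertices each. One of them, $G_i$, receives at least $Ni/3-1\ge n_i/(5A)$ bits. Call its vertices of degree three \emph{branch vertices}.

Let $T=\lceil6AM\rceil$. Attach a leaf to every $T$-th vertex of an infinite path, and let $\mathcal T$ consist of the finite subgraphs of the result. Let $\cC$ consist of $\mathcal T$ and all subgraphs of the graphs $G_i$. The choices of leaves show that $\log|\cC_n|=\Omega(n)$.

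A set of radius $r$ in $G_i$ contains $O(2^{\min(i,\,r/L)})$ branch vertices, and at most two more edges than that leave it. Since $\min(i,r/L)\le\sqrt{r/A}$, we have $\nabla_r=O(2^{\gamma\sqrt r})$ on $\cC$.

We next count the connected $k$-vertex members of $\cC$. Those in $\mathcal T$ number $O(kT2^{k/T})$. Consider a connected $k$-vertex subgraph $F$ of some $G_i$ with $j$ branch vertices. For $j\le1$ there are $O(k^3)$ possibilities. If $j\ge2$, then $k\ge(j-1)L\ge ji/2$. Up to isomorphism, $F$ is then specified by the following data.
\begin{itemize}
\item The numbers $i$ and $j$, in $O(\log k)$ bits.
\item The lengths of at most $3j$ dangling paths, in $O(j\log L)$ bits.
\item The graph formed by the branch vertices and the complete paths between them. This can be written directly in $O(j\log j)$ bits. It can also be written in $i+O(j)$ bits, as a starting vertex and a tour in the fixed cubic graph underlying $G_i$.
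\end{itemize}
Use the first form if $j\le\sqrt i$ and the second otherwise. Since $k\le n_i$, we have $i\to\infty$ as $k\to\infty$. The description thus has $O(\log k)+o(ji)=o(k)$ bits.

So $\cC$ has $c_k\le2^{k/T+o(k)}$ connected $k$-vertex members. The series $\prod_k(1-x^k)^{-c_k}$, which counts multisets of them, converges for $0<x<2^{-1/T}$. Hence $\log|\cC_n|\le n/T+o(n)$. For large $i$ we conclude that $n_i/(5A)\ge M\log|\cC_{n_i}|$.
\end{proof}

Some closure hypothesis is also necessary in Theorem~\ref{thm:main}, even for forests. Given any scheme, add to $\mathcal T$ one $n$-vertex tree with the longest encoding for each $n$. These trees receive $\Omega(n)$ bits with an absolute constant, while the class still has $\log|\cC_n|\le n/T+o(n)$ for a $T$ of our choice.

\section{Concluding remarks}\label{sec:end}

A single linear-time scheme with constant-time queries is optimal for all nontrivial quasi-hereditary classes of exponent below $1/2$, and no scheme is optimal for all those of exponent $1/2$. Three questions remain.
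\begin{enumerate}[label=(\roman*)]
\item Does Theorem~\ref{thm:main} hold whenever $\nabla_r=2^{o(\sqrt r)}$? By Theorem~\ref{thm:lower}, this is the most that a bound on the expansion could give. Our proof pays separately at every scale, and these costs need not be summable under that hypothesis.
\item Our $o(n)$ term vanishes very slowly relative to $n$. How small can it be made for separable classes?
\item Lu's third question, on supporting updates, is still open.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{Awerbuch} B. Awerbuch. Complexity of network synchronization. \emph{J. ACM} 32, 1985.
\bibitem{BNW} O. Bernardi, M. Noy, and D. Welsh. Growth constants of minor-closed classes of graphs. \emph{J. Combin. Theory Ser. B} 100, 2010.
\bibitem{BBK} D. K. Blandford, G. E. Blelloch, and I. A. Kash. Compact representations of separable graphs. \emph{SODA}, 2003.
\bibitem{BF} G. E. Blelloch and A. Farzan. Succinct representations of separable graphs. \emph{CPM}, 2010.
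\bibitem{Bollobas} B. Bollob\'as. The asymptotic number of unlabelled regular graphs. \emph{J. London Math. Soc.} 26, 1982.
\bibitem{BDSZZ} \'E. Bonnet, J. Duron, J. Sylvester, V. Zamaraev, and M. Zhukovskii. Tight bounds on adjacency labels for monotone graph classes. arXiv:2310.20522.
\bibitem{BKLLM} \'E. Bonnet, T. Korhonen, H. Le, J. Li, and T. Masa\v{r}\'ik. Separator theorem for minor-free graphs in linear time. Preprint, 2025.
\bibitem{CN} N. Chiba and T. Nishizeki. Arboricity and subgraph listing algorithms. \emph{SIAM J. Comput.} 14, 1985.
\bibitem{DN10} Z. Dvo\v{r}\'ak and S. Norine. Small graph classes and bounded expansion. \emph{J. Combin. Theory Ser. B} 100, 2010.
\bibitem{DN16} Z. Dvo\v{r}\'ak and S. Norin. Strongly sublinear separators and polynomial expansion. \emph{SIAM J. Discrete Math.} 30, 2016.
\bibitem{Frederickson} G. N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.} 16, 1987.
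\bibitem{HQ} S. Har-Peled and K. Quanrud. Approximation algorithms for polynomial-expansion and low-density graphs. \emph{SIAM J. Comput.} 46, 2017.
\bibitem{HH} H. Hatami and P. Hatami. The implicit graph conjecture is false. \emph{FOCS}, 2022.
\bibitem{HeKL} X. He, M.-Y. Kao, and H.-I Lu. A fast general methodology for information-theoretically optimal encodings of graphs. \emph{SIAM J. Comput.} 30, 2000.
\bibitem{Jacobson} G. Jacobson. Space-efficient static trees and graphs. \emph{FOCS}, 1989.
\bibitem{KM} F. Kammer and J. Meintrup. Space-efficient graph coarsening with applications to succinct planar encodings. \emph{ISAAC}, 2022.
\bibitem{KK} \L. Kowalik and M. Kurowski. Oracles for bounded-length shortest paths in planar graphs. \emph{ACM Trans. Algorithms} 2, 2006.
\bibitem{LS} H. Le and J. Spalding-Jamieson. Flow-optimal separators for minor-free and induced-minor-free graphs in linear time via follow the regularized leader. arXiv:2611.05756.
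\bibitem{Lu} H.-I Lu. An optimal multiple-class encoding scheme for a graph of bounded Hadwiger number. arXiv:2307.01500.
\bibitem{Meintrup} J. Meintrup. Breadth-first search in succinct planar graphs. arXiv:2607.06221.
\bibitem{MTTV} G. L. Miller, S.-H. Teng, W. Thurston, and S. A. Vavasis. Separators for sphere-packings and nearest neighbor graphs. \emph{J. ACM} 44, 1997.
\bibitem{NO} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez. Grad and classes with bounded expansion II. Algorithmic aspects. \emph{European J. Combin.} 29, 2008.
\bibitem{PRS} S. Plotkin, S. Rao, and W. D. Smith. Shallow excluded minors and improved graph decompositions. \emph{SODA}, 1994.
\bibitem{RW} B. Reed and D. R. Wood. A linear-time algorithm to find a separator in a graph excluding a minor. \emph{ACM Trans. Algorithms} 5, 2009.
\end{thebibliography}
\end{document}
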